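\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\numberwithin{equation}{section}

\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\khar}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\HM}{H}
\newcommand{\Brtor}[1]{{}_{#1}\!\Br}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\loc}{\mathrm{ll}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
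\newcommand{\cls}[1]{\langle #1\rangle}

\begin{document}

\title[The Brauer group of a product in arbitrary characteristic]
{On the Brauer group of a product of varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth geometrically integral variety over a field $F$, and let $n\geq 2$ be any integer. We give necessary and sufficient conditions for the pull-back $\Brtor{n}(Y)\to\Brtor{n}(X\times_F Y)$ to be bijective for all smooth varieties $Y$, and we show that forms of tori suffice to test this. The field may be imperfect, its characteristic may divide $n$, and no variety is assumed to be proper.

The proof rests on a seesaw theorem. Over an algebraically closed field, a Brauer class on a product of smooth varieties vanishes on all fibres of both projections if and only if it is the cup product of two torsors under Cartier dual finite group schemes. We deduce a K\"unneth formula for flat cohomology with coefficients in $\mu_{p^r}$.
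\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a regular and geometrically integral scheme of finite type over a field $F$, and let $T$ be a form of a torus. Extending a theorem of Magid \cite{Ma78}, Gille and Semenov \cite{GS13} proved that
$$
p_T^*\colon\;\Brtor{n}(T)\too\Brtor{n}(X\times_F T)
$$
is bijective provided that $n$ is invertible in $F$ and that the base change $X_s$ to a separable closure $F_s$ satisfies
\begin{equation}\label{GSEq}
F_s[X_s]^\times=F_s^\times,\qquad \Pic X_s=0,\qquad
\HM^0(X_s,\mathrm K^M_i/n)=0\quad(i=1,2).
\end{equation}
We write $\Br$ for the cohomological Brauer group and $\Brtor{n}$ for its $n$-torsion.

\smallbreak

Our aim is to replace (\ref{GSEq}) by conditions which are both necessary and sufficient, to remove the restriction on $n$, and to allow any smooth variety in place of $T$. Let $n\geq2$ be arbitrary. If $\khar F$ divides $n$ we assume $X$ smooth, which is automatic over a perfect field. Theorem~\ref{mainThm} says that $\Brtor{n}(Y)\to\Brtor{n}(X\times_F Y)$ is bijective for every smooth $F$-variety $Y$ if and only if
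\begin{itemize}
\item[(i)] every torsor over $X_s$ under a finite commutative $F_s$-group scheme killed by $n$ comes from $\Spec F_s$;
\item[(ii)] $\Brtor{n}(X_s)=0$; and
\item[(iii)] for every finite separable extension $E/F$ the groups $\HM^1(E,\Pic X_s)$ and $\Ker(\Br(E)\to\Br(X_E))$ have no $n$-torsion.
\end{itemize}
These conditions are already forced by taking for $Y$ the forms of tori over the fields $E$. The theorem of \cite{GS13} is a special case, see \ref{GSRem}.

\smallbreak

For $n$ invertible in $F$ the sufficiency follows quickly from the \'etale K\"unneth formula. That formula has been applied to Brauer groups of products by Skorobogatov and Zarhin \cite{SZ14} and by Cao \cite{Ca20}; see also \cite[\S5.7]{CTSk21}, and Gonz\'alez-Avil\'es \cite{GA16} for exact sequences over a general base. The difficulty lies in the torsion at $p=\khar F$, where the results known to us require properness. Auel, Bigazzi, B\"ohning and Graf von Bothmer \cite{ABBB} showed that smooth proper universally $\mathrm{CH}_0$-trivial varieties have universally trivial Brauer group. Closest to our work is Skorobogatov's K\"unneth formula \cite[Thm.\ 1.3]{Sk24} for $\HM^2(X\times Y,\mu_{p^r})$ with $X$ and $Y$ pointed and projective: every class is a sum of classes from the factors and a cup product of two torsors. Its proof uses the representability theorem of Bragg and Olsson \cite{BO21}.

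For open varieties that formula is false, already for $\A^1\times\A^2$. We prove the following substitute (Theorem~\ref{seesawThm}). If $X$ and $Y$ are any smooth varieties over an algebraically closed field $k$, then for every $n$ the sequence
$$
0\to\Hom(\pi_X,\pi_Y^D)[n]\xrightarrow{\ \cup\ }\HM^2(X\times Y,\mu_n)\to
\prod_{Y(k)}\HM^2(X,\mu_n)\times\prod_{X(k)}\HM^2(Y,\mu_n)
$$
is exact. Here $\pi_X$ is the abelianized fundamental group scheme of Nori \cite{No82}, $D$ denotes Cartier duality, and the last map is restriction to the fibres. The main tool is the description of torsors under groups of height one by differential forms, due to Artin and Milne \cite{AM76}. To pass from $k$ to an imperfect field we use Cartier's theory of logarithmic derivatives.

\smallbreak

The final section contains applications. We extend Skorobogatov's formula over $k$ to all pairs of smooth curves, and to all pairs of smooth varieties with only constant regular functions. For arbitrary smooth separated varieties we obtain a K\"unneth sequence for $\mu_{p^r}$ in all degrees. Lastly we find the exact set of integers $n$ for which a semisimple group has the pull-back property.

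\section{Preliminaries on Brauer groups and finite torsors}

\begin{para}
{\it Notation.}
A \emph{variety} is an integral scheme of finite type over a field, and a \emph{finite group} is a finite commutative group scheme. Cohomology of schemes is flat cohomology unless stated otherwise, and $\Br(Z)=\HM^2(Z,\Gm)$. The letter $k$ always denotes an algebraically closed field, and $\Gamma_F$ is the Galois group of $F_s/F$. For an abelian group $A$ we write $A[n]$ for its $n$-torsion and $A_{(\ell)}$ for its localization at a prime $\ell$. A \emph{form of a torus} over $F$ is an $F$-scheme $T$ such that $T_s$ is isomorphic as a scheme to $\Gm^d$ for some $d\geq0$.
\end{para}

\begin{para}\label{PicSub}
{\it Brauer groups, units and line bundles.}
The Brauer group of a regular variety is torsion and injects into that of its function field \cite[II, Cor.\ 1.8]{Gr68}. For an $F$-variety $Z$ put $\Br_1(Z)=\Ker(\Br(Z)\to\Br(Z_s))$. The Hochschild--Serre spectral sequence gives an exact sequence
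\begin{multline}\label{HSEq}
\Pic Z\to(\Pic Z_s)^{\Gamma_F}\to\HM^2(F,F_s[Z_s]^\times)\to\Br_1(Z)\\
\to\HM^1(F,\Pic Z_s)\to\HM^3(F,F_s[Z_s]^\times).
\end{multline}

Let $F$ be separably closed, $X$ a regular geometrically integral $F$-variety, and $Y$ a smooth $F$-variety. By Rosenlicht's lemma the group $F[X]^\times/F^\times$ is free of finite rank and $F[X\times Y]^\times=F[X]^\times\cdot F[Y]^\times$, see \cite[Lem.\ 10]{CTSa77}. Rational points exhibit $\Pic X\oplus\Pic Y$ as a direct summand of $\Pic(X\times Y)$. We denote the quotient by $P(X,Y)$. It does not change when $X$ and $Y$ are replaced by non-empty open subsets, because the divisors removed from $X\times Y$ come from the factors.

Over $k$ the group $P(X,Y)$ of divisorial correspondences is isomorphic to $\Hom(\Alb X,(\Alb Y)^\vee)$, where $\Alb$ is the Albanese abelian variety. In particular it is free of finite rank. Moreover $\Pic X$ is an extension of a finitely generated group by a quotient of $(\Alb X)^\vee(k)$. For these facts apply \cite[Chap.\ VI]{La59} and \cite[Chap.\ 6, Thm.\ 6.1]{La83} to normal projective models. By the Kummer sequence we therefore have, over $k$ and for all $n$,
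\begin{equation}\label{H1Eq}
\HM^1(X\times Y,\mu_n)=\HM^1(X,\mu_n)\oplus\HM^1(Y,\mu_n).
\end{equation}
\end{para}

\begin{para}\label{formsSub}
{\it Differential forms.}
Let $Z$ be a regular variety over a field of characteristic $p>0$. We write $\Omega_Z$ for the sheaf of absolute $1$-forms, $\Omega_Z^{\cl}$ for the closed forms, and $C\colon\Omega^{\cl}_Z\to\Omega_Z$ for the Cartier operator. The exact sequence of \'etale sheaves
$$
0\too\cO_Z^\times/\cO_Z^{\times p}\xrightarrow{d\log}\Omega_Z^{\cl}\xrightarrow{1-C}\Omega_Z\too0
$$
attaches to a global form $\omega$ a class $\cls{\omega}\in\HM^2(Z,\mu_p)$, compatibly with pull-backs. If $Z=\Spec R$, this identifies $\HM^2(Z,\mu_p)$ with $\Omega_R/(1-C)\Omega_R^{\cl}$, and $\HM^i(Z,\mu_p)=0$ for $i\geq3$. Also $C\colon\Omega^{\cl}_R\to\Omega_R$ is then onto with kernel $dR$.

We need the following example, of the kind studied in \cite{KOS76}. If $L$ is a field of characteristic $p$ and $0\neq\xi\in\Omega_L$, then
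\begin{equation}\label{nonzeroEq}
\cls{t\xi}\neq0\quad\text{in}\quad\HM^2(L[t],\mu_p)=\Brtor{p}(L[t]).
\end{equation}
Indeed, grade the forms by $\deg t=\deg dt=1$. Then $d$ preserves degrees and $C$ divides them by $p$. If $t\xi=\eta-C\eta$ with $\eta$ closed, the top component of $\eta$ must be $t\xi$. But $t\xi$ is not closed.

Now let $Z$ be smooth over $k$, and let $G$ be a finite flat commutative $Z$-group of height one, i.e.\ killed by Frobenius, with restricted Lie algebra $\mathfrak g$. Let $\varepsilon$ be the morphism from the flat to the \'etale site. By Artin and Milne \cite[\S2, Prop.\ 2.4]{AM76} we have $R^i\varepsilon_*G=0$ for $i\neq1$, and there is an exact sequence, functorial in $G$ and $Z$,
\begin{equation}\label{AMEq}
0\too R^1\varepsilon_*G\too\mathfrak g\otimes\Fr_*\Omega_Z^{\cl}\too\mathfrak g\otimes\Omega_Z\too0,
\end{equation}
whose last map is $v\otimes\eta\mapsto v^{[p]}\otimes\eta-v\otimes C\eta$. Here $\Fr_*$ means that scalars act through their $p$-th powers. For $G=\mu_p$ this is the sequence above.
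\end{para}

\begin{para}\label{BSub}
{\it Cup products of torsors.}
Let $X$ and $Y$ be smooth $k$-varieties. Since $G(X)=G(k)$ for every finite $k$-group $G$, the functor $G\mapsto\HM^1(X,G)$ is left exact. Hence it equals $\Hom(\pi_X,G)$ for a projective system $\pi_X=(G_i)$ of finite groups with surjective transition maps. Write likewise $\pi_Y=(H_j)$ and put
$$
B(X,Y):=\Hom(\pi_X,\pi_Y^D)=\varinjlim_{i,j}\Hom(G_i,H_j^D)=\varinjlim_j\HM^1(X,H_j^D).
$$
This is the direct limit, with injective transition maps, of the groups of bilinear pairings $G_i\times H_j\to\Gm$. So it is symmetric in $X$ and $Y$.

Torsors $a\in\HM^1(X,G)$ and $b\in\HM^1(Y,G^D)$ define through the Cartier pairing an element $[a,b]\in B(X,Y)$. This symbol is biadditive, and $[f_*a,b']=[a,f^D_*b']$ for $f\colon G\to G'$ and $b'\in\HM^1(Y,G'^D)$. Every element of $B(X,Y)[n]$ is a symbol with $nG=0$: take for $G$ the image of $G_i\to H_j^D$. A pairing killed by $n$ has values in $\mu_n$, so the cup product gives a homomorphism
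$$
c=c_n\colon\;B(X,Y)[n]\too\HM^2(X\times Y,\mu_n),\qquad[a,b]\longmapsto a\cup b\quad(nG=0).
$$
It is compatible with the inclusions and the power maps between the groups $\mu_n$. Its values vanish on all \emph{fibres}, by which we mean the subschemes $X\times y$ and $x\times Y$ with $y\in Y(k)$ and $x\in X(k)$.

A torsor under a finite group over a normal variety is trivial if it is generically trivial. Hence $U\mapsto\HM^1(U,G)$ has injective restriction maps on the non-empty open subsets of $X$, and gluing two torsors at a time shows that it is a Zariski sheaf. Passing to the limit we see that \emph{$B(U,V)$ is a Zariski sheaf with injective restriction maps in each of the variables $U\subset X$ and $V\subset Y$.}
\end{para}

\section{On the Brauer group of a product over an algebraically closed field}

\begin{para}\label{ESub}
{\it Classes which vanish on the fibres.}
Throughout this section $X$ and $Y$ are smooth $k$-varieties. Let $\cH_n$ be the quotient of $\HM^2(X\times Y,\mu_n)$ by the image of $\Pic X\oplus\Pic Y$. The Kummer sequence gives
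\begin{equation}\label{KummerEq}
0\too P(X,Y)/n\too\cH_n\too\Brtor{n}(X\times Y)\too0.
\end{equation}
By \ref{PicSub}, restriction to a product of non-empty open subsets is injective on $\cH_n$. Let $\cE_n\subset\cH_n$ consist of the elements whose Brauer class vanishes on all fibres. We shall show:
\begin{itemize}
\item[$(*)_n$] the cup product $B(X,Y)[n]\to\cE_n$ is bijective.
\end{itemize}
We may take $n$ to be a prime power. If $n$ is invertible in $k$, then $(*)_n$ follows from the \'etale K\"unneth formula in degree two. It states that $c$ and the two pull-backs give an isomorphism
\begin{equation}\label{KunnethEq}
\HM^2(X,\mu_n)\oplus\HM^2(Y,\mu_n)\oplus B(X,Y)[n]\xrightarrow{\ \simeq\ }\HM^2(X\times Y,\mu_n);
\end{equation}
see the corrections to \cite{SZ14} and \cite[\S2]{Ca20}. So we assume from now on that $\khar k=p>0$ and $n=p^r$.

Call a smooth $k$-variety \emph{small} if it is affine and its Picard group is $p$-divisible. Since $(\Pic X)/p$ is finite by \ref{PicSub}, the small open subsets form a basis of the topology of $X$. If $X$ and $Y$ are small, then $\HM^2(X,\mu_n)=\Brtor{n}(X)$, likewise for $Y$, and $\cE_n$ is the group of classes in $\HM^2(X\times Y,\mu_n)$ which vanish on all fibres.
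\end{para}

\begin{para}\label{divLem}
{\bfseries Lemma.}
{\it Let $X$ and $Y$ be small. Then the $p$-primary part of $B(X,Y)$ is $p$-divisible, and $B(X,Y)[p]$ is generated by the symbols $[a,b]$ for which $G$ or $G^D$ has height one.}

\begin{proof}
The functor $\HM^1(X,-)$ is exact on finite groups of $p$-power order. Indeed, such a group is the product of a unipotent and a multiplicative group. For unipotent $G$ we have $\HM^2(X,G)=0$, by reduction to $\alpha_p$ and $\Z/p$. For multiplicative $G$ left exactness gives
$$
\HM^1(X,G)=\Hom\big(G^D(k),\textstyle\varinjlim_m\HM^1(X,\mu_{p^m})\big).
$$
The direct limit is divisible, being an extension of the $p$-primary torsion of $\Pic X$ by $k[X]^\times\otimes\Q_p/\Z_p$. The same applies to $Y$.

Let $[a,b]$ be a symbol with $G$ of $p$-power order. Suppose that $G\subset G'$ and that the image of $f\colon G''\to G'$ contains $G$, where $G'$ and $G''$ also have $p$-power order. Lift $b$ to $b'\in\HM^1(Y,G'^D)$. Lift $a$ along $f^{-1}(G)\to G$ and let $a''$ be the induced $G''$-torsor. Then
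\begin{equation}\label{liftEq}
[a,b]=[f_*a'',b']=[a'',f^D_*b'].
\end{equation}

Let $W_{m,m}$ be the kernel of $\Fr^m$ on the Witt vectors of length $m$. The group $G$ embeds into a finite product of groups $\Z/p^m$, $\mu_{p^m}$ and $W_{m,m}$, see \cite[V, \S1]{DG70}. Each of these is isomorphic to the image of multiplication by $p$ on the corresponding group with index $m+1$. So we can arrange $G\subset pG'$, and (\ref{liftEq}) with $f=p$ proves divisibility.

Each of the three groups also satisfies $\Ker p=\Ker\Fr+\Ker\Ver$, where $\Ver$ is the Verschiebung. For $W_{m,m}$ this holds because $(w_0,\dots,w_{m-1})$ is killed by $p$ exactly when $w_0^p=\dots=w_{m-2}^p=0$, and it is the sum of $(w_0,\dots,w_{m-2},0)$ and $(0,\dots,0,w_{m-1})$. If $pG=0$ we may thus apply (\ref{liftEq}) to the sum map $\Ker\Fr\times\Ker\Ver\to G'$. This proves the second assertion.
\end{proof}
\end{para}

\begin{para}\label{ThetaSub}
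{\it Cup products for groups of height one.}
In \ref{ThetaSub}--\ref{pSub} the varieties $X=\Spec R$ and $Y=\Spec S$ are small, and tensor products are over $k$. We have
$$
\Omega_{R\otimes S}=(\Omega_R\otimes S)\oplus(R\otimes\Omega_S),
$$
and we write $\omega=\omega'+\omega''$ accordingly. For $\xi\in\Omega_R^{\cl}$ and $s\in S$ the form $\xi\otimes s^p$ is closed, and
\begin{equation}\label{relEq}
(1-C)(\xi\otimes s^p)=\xi\otimes s^p-C\xi\otimes s.
\end{equation}
Let $\Lambda_R$ be the sum of all finite-dimensional subspaces $N\subset\Omega_R^{\cl}$ with $C(N)\subset N$. A closed form $\xi$ lies in $\Lambda_R$ if and only if $C\xi$ does. In particular $dR\subset\Lambda_R$.

Fix such an $N$. Let $H_N$ be the kernel of the isogeny of vector groups
$$
\lambda\colon\;\Fr_*N\otimes\Ga\too N\otimes\Ga,\qquad\xi\otimes x\longmapsto\xi\otimes x^p-C\xi\otimes x.
$$
If $(\xi_i)$ is a basis of $N$ and $C\xi_i=\sum_jc_{ij}\xi_j$, then $H_N$ is given by the equations $x_j^p=\sum_ic_{ij}x_i$. Its Cartier dual $G_N$ has height one, and the Lie algebra of $G_N$ has the basis $(x_j)$ with $x_j^{[p]}=\sum_ic_{ij}x_i$. By (\ref{AMEq}) the tautological element $\sum_jx_j\otimes\xi_j$ defines a torsor $a_N\in\HM^1(X,G_N)$. An element $\omega=\sum_j\xi_j\otimes s_j$ of $N\otimes S$ defines the torsor $b_\omega=\lambda^{-1}(\omega)\in\HM^1(Y,H_N)$. We claim that, with a universal sign,
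\begin{equation}\label{cupEq}
a_N\cup b_\omega=\pm\cls{\omega}.
\end{equation}
This is a form of the compatibility of pairings in \cite{AM76}; we include the verification. Let $\widetilde H$ be the $Y$-group with equations $x_j^p=\sum_ic_{ij}x_i+s_jz$ and $z^p=z$. It is an extension of $\Z/p$ by $H_N$ whose fibre over $1$ is $b_\omega$. So cup product with $b_\omega$ is, up to sign, the connecting map of the dual extension $0\to\mu_p\to\widetilde H^D\to G_N\to0$. These three groups have height one, and we can compute the connecting map on $X\times Y$ from (\ref{AMEq}). It sends $a_N$ to the class of
$$
\sum_j\Big(\sum_ic_{ij}x_i+s_jz\Big)\otimes\xi_j-\sum_ix_i\otimes C\xi_i=z\otimes\omega,
$$
which proves (\ref{cupEq}).

The construction is functorial in $N$, $X$ and $Y$. Hence $\omega\mapsto\pm[a_N,b_\omega]$ defines a functorial homomorphism
$$
\Theta'\colon\;\Lambda_R\otimes S\too B(X,Y)[p]\qquad\text{with}\qquad c(\Theta'(\omega))=\cls{\omega}.
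$$
By the definition of $b_\omega$ it kills the forms (\ref{relEq}) with $\xi\in\Lambda_R$. Exchanging the factors we get $\Theta''\colon R\otimes\Lambda_S\to B(X,Y)[p]$ with the analogous properties.

The image of $\Theta'$ contains every symbol $[a,b]$ with $G$ of height one. To see this, write $a=\sum v_j\otimes\xi_j$ in (\ref{AMEq}) with both $(v_j)$ and $(\xi_j)$ linearly independent. The equation $\sum v_j^{[p]}\otimes\xi_j=\sum v_j\otimes C\xi_j$ shows that the span $N$ of the $\xi_j$ is stable under $C$, and that $x_j\mapsto v_j$ defines a homomorphism $f\colon G_N\to G$ with $f_*a_N=a$. So $[a,b]=[a_N,f^D_*b]$, and every $H_N$-torsor over the affine scheme $Y$ is some $b_\omega$. With Lemma~\ref{divLem} we obtain
\begin{equation}\label{genEq}
B(X,Y)[p]=\Theta'(\Lambda_R\otimes S)+\Theta''(R\otimes\Lambda_S).
\end{equation}

Finally we claim that
\begin{equation}\label{LeibnizEq}
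\Theta'(du\otimes s)+\Theta''(u\otimes ds)=0\qquad(u\in R,\ s\in S).
\end{equation}
By functoriality we may assume that $R=k[u]$ and $S=k[s]$ are polynomial rings. The $p$-th roots of $u$ and of $s$ define quotients $\alpha_p$ of $\pi_X$ and of $\pi_Y$, and both summands in (\ref{LeibnizEq}) are pairings between these quotients. As $\Hom(\alpha_p,\alpha_p^D)=k$, every such pairing equals $\Theta'(\gamma\,du\otimes s)$ for some $\gamma\in k$. Write the sum in this way and apply $c$. We get $\cls{\gamma s\,du}=\cls{d(us)}=0$, so $\gamma=0$ by (\ref{nonzeroEq}).
\end{para}

\begin{para}\label{QSub}
{\it The remaining forms.}
Put $Q=\Omega_R/\Lambda_R$, and denote images in $Q$ or $Q\otimes S$ by a bar. The rule $\sigma(\overline{C\xi})=\bar\xi$ for $\xi\in\Omega_R^{\cl}$ defines an injective $p$-linear endomorphism of $Q$. So $Q$ is a left module over the twisted polynomial ring $k[\sigma]$.

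This module is torsion free. Indeed, let $M\subset Q$ be a finite-dimensional $\sigma$-stable subspace. Then $\sigma M=M$, so the preimage of $M$ in $\Omega_R$ consists of closed forms and is stable under $C$. Write it as $N_0+\Lambda_R$ with $\dim N_0<\infty$. Then $C(N_0)\subset N_0+N_1$ for some finite-dimensional $C$-stable $N_1\subset\Lambda_R$. Thus $N_0+N_1$ is $C$-stable, and $M=0$.

As $k[\sigma]$ is left and right euclidean, every finitely generated submodule $M\subset Q$ is free. Let $e_1,\dots,e_m$ be a basis, and let $\sigma$ act on $Q\otimes S$ by $q\otimes s\mapsto\sigma q\otimes s^p$. With $S^{\pf}$ the perfect closure of $S$, define an additive map
$$
\tau\colon\;M\otimes S\too(S^{\pf})^m,\qquad
\sum_{i,j}\sigma^je_i\otimes s_{ij}\longmapsto\Big(\sum_js_{ij}^{1/p^j}\Big)_{1\leq i\leq m}.
$$
It commutes with evaluation at the points of $Y(k)$. Modulo $(\sigma-1)(M\otimes S)$ every element has the form $\sum_i\sigma^je_i\otimes s_i$ with a single $j$. Therefore
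\begin{equation}\label{tauEq}
\Ker\tau=(\sigma-1)(M\otimes S).
\end{equation}
Looking at the highest power of $\sigma$ we see also that $\sigma-1$ is injective on each $M\otimes S$, and hence on $Q\otimes S$.
\end{para}

\begin{para}\label{boundLem}
{\bfseries Lemma.}
{\it Let $N\subset\Omega_R$ be any finite-dimensional subspace. There is a finitely generated submodule $M\subset Q$ containing $\overline N$ such that, for $\omega\in N$, we have $\cls{\omega}=0$ in $\HM^2(X,\mu_p)$ if and only if $\tau(\bar\omega)=0$ in $k^m$.}

\begin{proof}
Choose a normal projective compactification of $X$. Let $t$ be a local equation of a boundary prime divisor at its generic point, and let $v(\eta)\geq0$ be the order of the pole of a form $\eta$ there. The local ring is essentially smooth over $k$, so $C$ preserves regular forms, and $C(t^{-pj}\eta)=t^{-j}C\eta$. Hence $v(C\eta)\leq\lceil v(\eta)/p\rceil$ for closed $\eta$. This is less than $v(\eta)$ if $v(\eta)\geq2$, so
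$$
v(\eta)\leq\max\{1,v(\eta-C\eta)\}.
$$
Forms with bounded poles are sections of a coherent sheaf on the compactification. So all closed $\eta$ with $\eta-C\eta\in N$ lie in one finite-dimensional space $N'\supset N$. Let $M$ be generated by $\overline{N'}$.

If $\omega\in N$ and $\cls\omega=0$, then $\omega=\eta-C\eta$ with $C\eta\in N'$. Thus $\bar\omega=(\sigma-1)\overline{C\eta}$ lies in $\Ker\tau$. Conversely, if $\tau(\bar\omega)=0$, then $\omega\in(1-C)\Omega_R^{\cl}+\Lambda_R$ by (\ref{tauEq}). The forms in $\Lambda_R$ have trivial class by (\ref{cupEq}) with $Y=\Spec k$.
\end{proof}
\end{para}

\begin{para}\label{pSub}
{\it Proof of $(*)_p$ for small varieties.}
Let $\cls{\omega'+\omega''}\in\cE_p$. Choose a finite-dimensional $N$ with $\omega'\in N\otimes S$, and $M$ as in Lemma~\ref{boundLem}. The restriction of our class to $X\times y$ is $\cls{\omega'(y)}$, which is zero. So $\tau(\overline{\omega'})$ vanishes at all $y\in Y(k)$, and hence is zero. By (\ref{tauEq}) we can subtract forms (\ref{relEq}) from $\omega'$, which does not change the class, so as to get $\omega'\in\Lambda_R\otimes S$. In the same way we may assume $\omega''\in R\otimes\Lambda_S$. Then the class is $c(\Theta'(\omega')+\Theta''(\omega''))$. This proves surjectivity.

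Now let $\varphi\in B(X,Y)[p]$ with $c(\varphi)=0$. By (\ref{genEq}) we have $\varphi=\Theta'(\omega')+\Theta''(\omega'')$, and then $\omega'+\omega''=\eta-C\eta$ for a closed form $\eta$ on $X\times Y$. Write
$$
C\eta=\sum_iC\xi_i\otimes s_i+\sum_ju_j\otimes C\zeta_j
$$
with closed forms $\xi_i,\zeta_j$, and with $(s_i)$ and $(u_j)$ linearly independent over $k$. Then $\eta=\sum\xi_i\otimes s_i^p+\sum u_j^p\otimes\zeta_j+dh$ for some $h\in R\otimes S$. Consequently
$$
\omega'=\sum_i(\xi_i\otimes s_i^p-C\xi_i\otimes s_i)+(dh)'.
$$
In $Q\otimes S$ this reads $0=(\sigma-1)\sum\overline{C\xi_i}\otimes s_i$. Since $\sigma-1$ is injective, all $C\xi_i$, and so all $\xi_i$, lie in $\Lambda_R$. Hence $\Theta'(\omega')=\Theta'((dh)')$. Likewise $\Theta''(\omega'')=\Theta''((dh)'')$, and $\varphi=0$ by (\ref{LeibnizEq}).
\end{para}

\begin{para}
{\it Proof of $(*)_{p^r}$.}
Assume first that $X$ and $Y$ are small, and let $r\geq2$. By (\ref{H1Eq}) the kernel of
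$$
\iota\colon\;\HM^2(X\times Y,\mu_p)\too\HM^2(X\times Y,\mu_{p^r})
$$
consists of sums of pull-backs from $X$ and $Y$, so it meets $\cE_p$ trivially. Hence $c_{p^r}$ is injective on elements of order $p$, and thus injective.

Let $\alpha\in\cE_{p^r}$. By induction its image in $\cE_{p^{r-1}}$ is $c_{p^{r-1}}(\varphi)$ for some $\varphi$, and $\varphi=p\psi$ by Lemma~\ref{divLem}. Then $\alpha-c_{p^r}(\psi)=\iota(\beta)$ for some $\beta$. The Brauer class of $\beta$ vanishes on all fibres, so $\beta$ is a cup product by \ref{pSub}. Hence so is $\alpha$.

Now let $X$ and $Y$ be arbitrary. Injectivity follows by restricting to small open subsets, see \ref{BSub}. Let $\alpha\in\cE_n$. For all small open $U\subset X$ and $V\subset Y$ there is a unique $\varphi_{U,V}\in B(U,V)[n]$ which maps to the restriction of $\alpha$. By uniqueness and \ref{BSub} these glue, first in $V$ and then in $U$, to an element $\varphi\in B(X,Y)[n]$. It maps to $\alpha$ because restriction is injective on $\cH_n$.

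This proves $(*)_n$ in all cases. If a class in $\HM^2(X\times Y,\mu_n)$ vanishes on all fibres, then by $(*)_n$ it is the sum of a cup product and of classes from $\Pic X$ and $\Pic Y$. Restricting to fibres shows that the latter two are zero. Together with (\ref{KummerEq}) we have obtained the following result.
\end{para}

\begin{para}\label{seesawThm}
{\bfseries Theorem.}
{\it Let $X$ and $Y$ be smooth varieties over an algebraically closed field $k$, and let $n\geq1$ be any integer. The cup product maps $\Hom(\pi_X,\pi_Y^D)[n]$ isomorphically onto the group of classes in $\HM^2(X\times Y,\mu_n)$ which vanish on all fibres. Moreover there is an exact sequence
\begin{multline*}
0\too P(X,Y)/n\too\Hom(\pi_X,\pi_Y^D)[n]\too\Brtor{n}(X\times Y)\\
\too\prod_{Y(k)}\Br(X)\times\prod_{X(k)}\Br(Y).
\end{multline*}}
\end{para}

To apply the theorem we need to know how a class varies from fibre to fibre.

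\begin{para}\label{familyLem}
{\bfseries Lemma.}
{\it Let $\khar k=p>0$ and let $\beta\colon Y(k)\to\Br(k(X))$ be a map. Assume that there are an open cover $(V_i)$ of $Y$, non-empty open subsets $U_i\subset X$, and classes $\alpha_i\in\Brtor{p}(U_i\times V_i)$ with $\beta(y)=\alpha_i|_{U_i\times y}$ for $y\in V_i(k)$. Then there is a morphism $f\colon Y\to\A^m$ such that $\beta(y)=\beta(y')$ if and only if $f(y)=f(y')$.}

\begin{proof}
We may assume that the cover is finite, that the $V_i$ are small, and that $U_i=X=\Spec R$ is small. Represent $\alpha_i$ by a form $\omega_i$. Choose a finite-dimensional $N\subset\Omega_R$ with $\omega_i'\in N\otimes k[V_i]$ for all $i$, and $M$ as in Lemma~\ref{boundLem}. For a large power $q$ of $p$ the $q$-th powers of the components of $\tau(\overline{\omega_i'})$ define morphisms $f_i\colon V_i\to\A^m$. Let $y\in V_i(k)$ and $y'\in V_j(k)$. By Lemma~\ref{boundLem}, applied to $\omega_i'(y)-\omega_j'(y')$, we have $\beta(y)=\beta(y')$ if and only if $f_i(y)=f_j(y')$. In particular the $f_i$ glue.
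\end{proof}
\end{para}

\section{On the pull-back homomorphism over an arbitrary field}

We begin with two lemmas on imperfect fields. In both of them $F$ is separably closed and imperfect of characteristic $p$, with algebraic closure $k$, and $Y=\Spec S$ is an affine variety which is \'etale over $\A^d_F$. If $(a_\lambda)$ is a $p$-basis of $F$, then the $a_\lambda$ together with the coordinates $t_1,\dots,t_d$ form a $p$-basis of $S$.

\begin{para}\label{jetLem}
{\bfseries Lemma.}
{\it Given finitely many non-zero absolute forms $\omega_i\in\Omega_S$, there is a point $y\in Y(F)$ such that all $y^*\omega_i\in\Omega_F$ are non-zero.}

\begin{proof}
Write $\omega_i=\sum_jf_{ij}\,dt_j+\sum_{\lambda\in I}g_{i\lambda}\,da_\lambda$ with $I$ finite and non-empty. Let $\partial_\lambda$ be the derivations of $F$ dual to the $da_\lambda$. The coefficient of $da_\lambda$ in $y^*\omega_i$ is the value of the function $\sum_jf_{ij}z_{j\lambda}+g_{i\lambda}$ on $Y\times\A^{d|I|}$ at the point
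$$
J(y)=\big(y,(\partial_\lambda t_j(y))_{j,\lambda}\big).
$$
For each $i$ one of these functions is non-zero. So it suffices to show that the points $J(y)$ are Zariski dense. If $t_j=u_j^p+\sum_{\lambda\in I}v_{j\lambda}^pa_\lambda$ with $u_j,v_{j\lambda}\in F$, then $\partial_\lambda t_j=v_{j\lambda}^p$. The resulting points $(t_j,v_{j\lambda}^p)$ are dense in $\A^d\times\A^{d|I|}$. Their preimages under the \'etale map from $Y\times\A^{d|I|}$ are dense and $F$-rational, and they are of the form $J(y)$.
\end{proof}
\end{para}

\begin{para}\label{descentLem}
{\bfseries Lemma.}
{\it Let $X$ be a smooth $F$-variety such that $F[X]=F$ and $\Pic X_k$ is finitely generated, and let $x_0\in X(F)$. Suppose that $\alpha\in\Br(X\times_FY)$ vanishes on $x_0\times Y$, on $X\times y$ for all $y\in Y(F)$, and on $X\times_F\Spec S^{1/p^m}$ for some $m\geq0$. Then $\alpha=0$.}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $F'=F^{1/p}$, $S'=S^{1/p}$ and $Y'=\Spec S'$. Restriction from $S'$ to $S$ is a bijection $Y'(F')\to Y(F)$, which we write $y'\mapsto y$. So the induction hypothesis applies to $X_{F'}$ and $Y'$ over $F'$. It shows that $\alpha$ is killed by
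$$
Z':=X\times_FY'\too Z:=X\times_FY.
$$
This is a universal homeomorphism. We identify the two \'etale sites and use \'etale cohomology in the rest of the proof. For $\cW=\cO_{Z'}^\times/\cO_Z^\times$ we have the exact sequence
$$
\Pic Z'\too\HM^1(Z,\cW)\too\Br(Z)\too\Br(Z').
$$
So $\alpha$ comes from some $w\in\HM^1(Z,\cW)$. Let $e$ be the endomorphism of $Z$ and of $Z'$ induced by $X\to\Spec F\xrightarrow{x_0}X$. As $e^*\alpha=0$, we may replace $w$ by $w-e^*w$ and assume $e^*w=0$.

The injection $d\log\colon\cW\to\Omega_{Z'/Z}=\cO_Z\otimes_S\Omega_{S'}$ induces a homomorphism
$$
\kappa\colon\;\HM^1(Z,\cW)\too\HM^1(X,\cO_X)\otimes_F\Omega_{S'}.
$$
We claim that $\kappa$ is injective on $\Ker e^*$. Let $(b_i)$ be a $p$-basis of $S'$, with dual derivations $\partial_i$. By Cartier's theorem a relative form $\sum f_i\,db_i$ is locally logarithmic if and only if
$$
\partial_if_j-\partial_jf_i=0\quad\text{and}\quad f_i^p+\partial_i^{p-1}f_i=0\qquad\text{for all }i,j.
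$$
(These equations say that the connection $\partial_i+f_i$ has zero curvature and $p$-curvature, so that Cartier descent applies. Locally only finitely many $b_i$ are involved.) The left hand sides embed $\Omega_{Z'/Z}/\cW$ into a product of copies of $\cO_{Z'}$, compatibly with $e$. Since $\HM^0(Z',\cO_{Z'})=S'$, the map $e^*$ is the identity on $\HM^0(Z,\Omega_{Z'/Z}/\cW)$. This group surjects onto $\Ker\kappa$, and the claim follows.

Let $\cW_0$ be the analogous sheaf for $X_{F'}\to X$. As $F[X]=F$, the group $\Pic X_{F'}$ injects into $\Pic X_k$ and is finitely generated. Its image in $\HM^1(X,\cW_0)$ is killed by $p$, so it is a finite set $\{w_1,\dots,w_l\}$. For every $y\in Y(F)$ the restriction of $w$ to $X\times y$ is one of the $w_i$, because $\alpha$ vanishes there.

Denote the pull-back of $w_i$ to $Z$ again by $w_i$; it lies in $\Ker e^*$. Suppose that $w\neq w_i$ for all $i$. Then each $\kappa(w-w_i)$ has a non-zero coordinate $\omega_i\in\Omega_{S'}$ with respect to an $F$-basis of $\HM^1(X,\cO_X)$. By Lemma~\ref{jetLem} there is $y'\in Y'(F')$ with all $y'^*\omega_i\neq0$. As $\kappa$ commutes with specialization, no $w-w_i$ vanishes on $X\times y$, a contradiction. So $w=w_i$ for some $i$. Then $w$ comes from $\Pic Z'$, and $\alpha=0$.
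\end{proof}
\end{para}

We can now treat separably closed fields. A torsor over $X$ is called \emph{constant} if it is the pull-back of a torsor over the base field.

\begin{para}\label{sepThm}
{\bfseries Theorem.}
{\it Let $F$ be separably closed, $\ell$ a prime, and $X$ a regular geometrically integral $F$-variety, assumed smooth if $\ell=\khar F$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Brtor{\ell}(\Gm)\to\Brtor{\ell}(X\times\Gm)$ is surjective;
\item[(b)] $\Brtor{\ell}(X)=0$, and every torsor over $X$ under a finite $F$-group of $\ell$-power order is constant;
\item[(c)] $F[X]^\times=F^\times$, and for every smooth $F$-variety $Y$ we have $P(X,Y)_{(\ell)}=0$ and $\Br(Y)_{(\ell)}\xrightarrow{\simeq}\Br(X\times Y)_{(\ell)}$.
\end{itemize}
In {\rm(b)} it suffices to consider groups of order $\ell$.}

\begin{proof}
Fix $x_0\in X(F)$. All $G$-torsors are constant if and only if the kernel of $x_0^*\colon\HM^1(X,G)\to\HM^1(F,G)$ is zero. This kernel is a functorial direct summand of $\HM^1(X,G)$, and so it is half exact in $G$. Hence it suffices to consider simple groups. These are $\Z/\ell$ and, if $\ell=p=\khar F$, also $\mu_p$ and $\alpha_p$. The implication (c)$\Rightarrow$(a) is clear.

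\smallbreak

(a)$\Rightarrow$(b). Pull back a class of $\Brtor{\ell}(X)$ to $X\times\Gm$ and restrict it to $X\times1$. By (a) it comes from $\Br(F)=0$. Also by (a), a class in $\Brtor{\ell}(X\times\Gm)$ which vanishes on $x_0\times\Gm$ is zero. Let $t$ be the coordinate of $\Gm$, and let $a$ be a torsor under a simple group $G$ which is trivial at $x_0$.

If $G=\Z/\ell$, the cyclic algebra $(a,t)$ vanishes on $x_0\times\Gm$. So it splits over $F(X)(\!(t)\!)$. A uniformizer is not a norm from an unramified field extension of degree $\ell$, so $a$ is generically trivial.

If $G=\mu_p$ or $\alpha_p$, then $a$ is locally given by an equation $z^p=u$. The forms $du/u$, respectively $du$, glue to an absolute form $\xi$ on $X$ with $x_0^*\xi=0$. So the Brauer class of $\cls{t\xi}$ vanishes on $x_0\times\Gm$, and hence is zero. By (\ref{nonzeroEq}) we get $\xi=0$, i.e.\ $u\in F(X)^p$, and again $a$ is generically trivial. As $X$ is normal, $a$ is trivial in all cases.

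\smallbreak

(b)$\Rightarrow$(c) for $\ell\neq\khar F$. We have $\HM^1(X,\mu_\ell)=0$, so the lattice $F[X]^\times/F^\times$ is zero. The K\"unneth formula with coefficients in the field $\Z/\ell$ \cite[Cor.\ 1.11]{De77} gives $\HM^2(X\times Y,\mu_\ell)=\HM^2(X,\mu_\ell)\oplus\HM^2(Y,\mu_\ell)$. By the Kummer sequence $P(X,Y)/\ell=0$, and the complement of $\Br(Y)$ in $\Br(X\times Y)$ defined by $x_0$ has no $\ell$-torsion. It remains to see that $P(X,Y)_{(\ell)}$ is finitely generated over $\Z_{(\ell)}$. This follows from \ref{PicSub}: we may replace $X$ by its smooth locus, and purely inseparable base change does not affect $\Pic(-)_{(\ell)}$.

\smallbreak

(b)$\Rightarrow$(c) for $\ell=p=\khar F$. Let $k$ be an algebraic closure of $F$. Let $(A,\rho)$ be either $\Ga$ with its Frobenius, or an abelian variety over $F$ with multiplication by $p$. By (b) every morphism $f\colon X\to A$ with $f(x_0)=0$ has the form $\rho\circ g$ with $g(x_0)=0$. Since $d\rho=0$, iteration shows that $f^*$ maps the maximal ideal at $0$ into all powers of the maximal ideal at $x_0$. So $f=0$.

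Thus $F[X]=F$. Also $\Alb X_k=0$. Otherwise there would be a non-constant morphism from $X_{F^{1/q}}$ to an abelian variety for some power $q$ of $p$, and its composite with the $q$-th power Frobenius would be defined over $F$. By \ref{PicSub} the group $\Pic X_k$ is finitely generated and $P(X_k,Y_k)=0$.

Let $\mathcal L$ be a line bundle on $X\times Y$ which is trivial on $X\times y$ for some $y\in Y(F)$. Over $k$ it is a pull-back from $Y_k$. Since $F[X]=F$, flat base change shows that $p_{Y*}\mathcal L$ is invertible and $p_Y^*p_{Y*}\mathcal L\simeq\mathcal L$. Hence $P(X,Y)=0$.

Let now $\alpha\in\Brtor{p}(X\times Y)$ vanish on $x_0\times Y$. We have to show that $\alpha=0$. By (b) it vanishes on $X\times y$ for all $y\in Y(F)$. These points are dense in $Y_k$, so by Lemma~\ref{familyLem} the class $\alpha_k$ vanishes on $X_k\times y$ for all $y\in Y(k)$. Since $k[X_k]=k$, the same lemma with the factors exchanged shows that $\alpha_k$ vanishes on $x\times Y_k$ for all $x\in X(k)$. By Theorem~\ref{seesawThm} it is the class of a cup product $a\cup b$ of torsors under groups killed by $p$. If $F=k$, then $a=0$ by (b) and we are done.

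Assume that $F$ is imperfect and put $K=F(Y)$. The torsor $b$ is trivial over an algebraic closure $\overline K$, so $\alpha$ vanishes on $X_{\overline K}$. Hence it vanishes on $X\times_F\Spec S^{1/p^m}$ for some $m$ and some variety $\Spec S$ which is \'etale over $Y$ and over an affine space. As $\Brtor{p}(X)=0$, Lemma~\ref{descentLem} shows that $\alpha$ vanishes on $X\times\Spec S$. So $\alpha_K\in\Br_1(X_K)$.

Since $P(X,Y_1)=0$ for all varieties $Y_1$ \'etale over $Y$, we have $\Pic X_{K_s}=\Pic X$ with trivial Galois action. This group has no $p$-torsion, by (b) for $\mu_p$. So $\HM^1(K,\Pic X_{K_s})=\Hom(\Gamma_K,\Pic X)$ has none either. By (\ref{HSEq}) the class $\alpha_K$ comes from $\Br(K)$. It vanishes at $x_0$, so $\alpha_K=0$ and $\alpha=0$.
\end{proof}
\end{para}

\begin{para}\label{toriSub}
{\it Killing cohomology classes on forms of tori.}
Let $E$ be a field and let $U$ be a discrete $\Gamma_E$-module which is an extension of a lattice by $E_s^\times$. The quotient of the group ring $E_s[U]$ by the relations $[\lambda]=\lambda$, $\lambda\in E_s^\times$, is a Laurent polynomial ring with unit group $U$. By Galois descent it defines a form of a torus $T(U)$ over $E$. An inclusion $U\subset U'$ of such extensions induces a morphism $T(U')\to T(U)$.

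Every class in $\HM^i(E,U)$, $i\geq1$, dies in some such $U'$. This is the usual dimension shifting. The class is inflated from a finite quotient $\Delta$ of $\Gamma_E$. Let $L_\bullet$ be a resolution of $\Z$ by finitely generated free $\Z[\Delta]$-modules, and let $J$ be the image of $L_i\to L_{i-1}$. The class is represented by an equivariant map $J\to U$, and it dies in the push-out $U'$ of this map and $J\to L_{i-1}$. The quotient $U'/U=L_{i-1}/J$ is a lattice.
\end{para}

\begin{para}\label{mainThm}
{\bfseries Theorem.}
{\it Let $F$ be any field and $n\geq2$ any integer. Let $X$ be a regular and geometrically integral $F$-variety, assumed smooth if $\khar F$ divides $n$. The following are equivalent:
\begin{itemize}
\item[(a)] $p_T^*\colon\Brtor{n}(T)\to\Brtor{n}(X\times_FT)$ is bijective for every form of a torus $T$ over a finite separable extension of $F$;
\item[(b)] $p_Y^*\colon\Brtor{n}(Y)\to\Brtor{n}(X\times_FY)$ is bijective for every smooth $F$-variety $Y$;
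\item[(c)] the following three conditions hold:
\begin{itemize}
\item[(i)] every torsor over $X_s$ under a finite commutative $F_s$-group scheme killed by $n$ is constant;
\item[(ii)] $\Brtor{n}(X_s)=0$;
\item[(iii)] $\HM^1(E,\Pic X_s)[n]=0$ and $\Brtor{n}(E)\to\Br(X_E)$ is injective, for every finite separable extension $E/F$.
\end{itemize}
\end{itemize}
If {\rm(i)} and {\rm(ii)} hold and {\rm(iii)} holds for $E=F$, then $p_Y^*$ is bijective for every smooth and geometrically integral $Y$.}

\begin{proof}
We start with the last assertion. Let $\ell$ be a prime dividing $n$. Let $D$ be the cone of
$$
R\Gamma(Y_s,\Gm)_{(\ell)}\too R\Gamma((X\times Y)_s,\Gm)_{(\ell)}
$$
in the derived category of discrete $\Gamma_F$-modules. This map is injective on cohomology because $X(F_s)\neq\emptyset$. By Theorem~\ref{sepThm} and Rosenlicht's lemma we get $\HM^0(D)=\HM^2(D)=0$ and $\HM^1(D)=(\Pic X_s)_{(\ell)}$. Galois hypercohomology therefore yields a sequence
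$$
\Pic(X\times Y)\to(\Pic X_s)^{\Gamma_F}\to\Br(Y)\to\Br(X\times Y)\to\HM^1(F,\Pic X_s)
$$
which is defined and exact after localization at $\ell$. The last term then vanishes by (iii). The first map becomes surjective, since already $(\Pic X)_{(\ell)}\to(\Pic X_s)^{\Gamma_F}_{(\ell)}$ is surjective by (iii) and (\ref{HSEq}). So $p_Y^*$ is bijective on $\ell$-primary parts for all $\ell$ dividing $n$, and hence on $n$-torsion.

(c)$\Rightarrow$(b). A smooth $F$-variety $Y$ is smooth and geometrically integral over the algebraic closure $E$ of $F$ in $F(Y)$, which is finite and separable over $F$. As $X\times_FY=X_E\times_EY$, the case just treated applies.

(b)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(c). Take $T=\mathbb G_{\mathrm m,E}$ and pass to the limit over $E$. This gives \ref{sepThm}(a) for $X_s$ and every prime $\ell$ dividing $n$. Hence (i) and (ii) hold, and $F_s[X_s]^\times=F_s^\times$. The case $T=\Spec E$ gives the injectivity in (iii).

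Let $h\in\HM^1(E,\Pic X_s)[n]$. For $T=T(U)$ as in \ref{toriSub}, the variety $(X_E\times_ET)_s$ has unit group $U$ and Picard group $\Pic X_s$. So (\ref{HSEq}) gives an exact sequence, functorial in $U$,
$$
\HM^2(E,U)\too\Br_1(X_E\times_ET)\too\HM^1(E,\Pic X_s)\too\HM^3(E,U).
$$
By \ref{toriSub} we can choose $U$ such that $h$ maps to zero on the right. Then $h$ lifts to a class $\beta$, and $n\beta$ comes from $\HM^2(E,U)$. After enlarging $U$ once more we have $n\beta=0$. By (a) there is $\gamma\in\Br(T)$ with $\beta=p_T^*\gamma$. Since $X(F_s)\neq\emptyset$, the class $\gamma$ lies in $\Br_1(T)$, which equals $\HM^2(E,U)$. Hence $h=0$.
\end{proof}
\end{para}

\begin{para}\label{GSRem}
{\bfseries Remark.}
Assume that $n$ is invertible in $F$ and that (\ref{GSEq}) holds. The first two conditions there give (i) by the Kummer sequence and (iii) by (\ref{HSEq}). The vanishing of $\HM^0(X_s,\mathrm K^M_2/n)$ gives (ii) by the Merkurjev--Suslin theorem, as in \cite{GS13}. So Theorem~\ref{mainThm} contains the main theorem of that paper, including the case of regular non-smooth $X$. We do not know whether smoothness can be weakened to regularity when $F$ is imperfect and $\khar F$ divides $n$.
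\end{para}

\section{Applications: K\"unneth formulas and semisimple groups}

\begin{para}
{\it When the classical formula holds.}
Let $X$ and $Y$ be smooth varieties over $k$, where $\khar k=p>0$. Assume:
\begin{itemize}
\item[{\bf(K)}] $k[Y]=k$ or $\Brtor{p}(X)$ is finite; and $k[X]=k$ or $\Brtor{p}(Y)$ is finite.
\end{itemize}
Let $\alpha\in\Brtor{p^r}(X\times Y)$ vanish on $x_0\times Y$ and on $X\times y_0$ for some $k$-points $x_0,y_0$. We show by induction on $r$ that it vanishes on all fibres. By induction and Theorem~\ref{seesawThm} the class $p\alpha$ is the image of some $\varphi\in B(X,Y)[p^{r-1}]$. On a product of small open subsets we have $\varphi=p\psi$ by Lemma~\ref{divLem}. There the difference of $\alpha$ and the Brauer class of $\psi$ is killed by $p$ and has the same restrictions to fibres as $\alpha$. So Lemma~\ref{familyLem} applies to $y\mapsto\alpha|_{X\times y}$, and the morphism $f$ which it provides is constant by {\bf(K)}. The same holds with the factors exchanged. Thus every class in $\Brtor{p^r}(X\times Y)$ is a sum of classes from the factors and a class vanishing on all fibres. With $(*)_n$ we conclude:
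\end{para}

\begin{para}
{\bfseries Corollary.}
{\it Under {\bf(K)} the map {\rm(\ref{KunnethEq})} is an isomorphism for every $n$. This applies to any two smooth curves, and to any two smooth varieties whose regular functions are constant.}

\smallbreak

For curves we have used Tsen's theorem. Some hypothesis is needed: the class $\cls{xy_1\,dy_2}$ on $\A^1\times\A^2$ is trivial on the fibre $x=0$ and, by (\ref{nonzeroEq}), non-trivial on the fibre $x=1$. So it is not in the image of (\ref{KunnethEq}).
\end{para}

\begin{para}
{\it Arbitrary smooth varieties and higher degrees.}
Classes like the last one are accounted for by the perfections $X^{\pf}=\varprojlim X^{1/p^m}$ and $Y^{\pf}$. Every finite $k$-group of $p$-power order is canonically the product of an \'etale group, a multiplicative group, and a local-local group (connected with connected dual). Let $\pi_X^{\loc}$ be the local-local factor of $\pi_X$, and put $B^{\loc}(X,Y)=\Hom(\pi_X^{\loc},(\pi_Y^{\loc})^D)$.

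For $X$ separated, choose a finite cover by non-empty affine open subsets $U_i$. Let $\Pi_X$ be the \v Cech chain complex with terms $\bigoplus_{i_0<\dots<i_q}\pi^{\loc}_{U_{i_0}\cap\dots\cap U_{i_q}}$. For $U$ smooth affine and $G$ local-local we have $\HM^q(U,G)=0$ for $q\neq1$. So $\Pi_X$ is a complex of projective pro-finite groups, and $\HM^q(\Hom(\Pi_X,G))=\HM^{q+1}(X,G)$.
\end{para}

\begin{para}
{\bfseries Theorem.}
{\it Let $X$ and $Y$ be smooth separated varieties over an algebraically closed field of characteristic $p>0$, and let $n=p^r$. Let $K^\bullet$ be the total complex of $\Hom(\Pi_X/n,\Pi_Y^D)$. There is a long exact sequence
\begin{multline*}
\dots\too\HM^{i-2}(K^\bullet)\too\HM^i(X\times Y,\mu_n)\\
\xrightarrow{\ \rho^i\ }\HM^i(X^{\pf}\times Y,\mu_n)\oplus\HM^i(X\times Y^{\pf},\mu_n)\too\HM^{i-1}(K^\bullet)\too\cdots
\end{multline*}
If $X$ and $Y$ are affine, then $\rho^i$ is bijective for $i\neq2$, and $\rho^2$ is surjective with kernel $B^{\loc}(X,Y)[n]$.}

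\begin{proof}
Assume first that $X=\Spec R$ and $Y=\Spec S$. Cohomology commutes with the limits defining the perfections. Source and target of $\rho^i$ vanish for $i=0$ because the schemes are reduced, and for $i\geq3$ by \ref{formsSub}. The map $\rho^1$ is bijective by (\ref{H1Eq}), since $\HM^1(X^{\pf},\mu_n)=\HM^1(Y^{\pf},\mu_n)=0$.

As $\HM^3(X\times Y,\mu_p)=0$, the surjectivity of $\rho^2$ follows by induction from the case $n=p$. Pull-back along Frobenius kills $1$-forms. So $\HM^2(X\times Y^{\pf},\mu_p)$ is generated by the classes $\cls{\xi\otimes s^{1/p^m}}$ with $\xi\in\Omega_R$ and $s\in S$. By (\ref{relEq}) and the surjectivity of $C$, such a class is the pull-back of a class $\cls{\xi_1\otimes s}$ on $X\times Y$. The latter dies on $X^{\pf}\times Y$. Thus the image of $\rho^2$ contains the second summand, and by symmetry the first.

A class in $\Ker\rho^2$ vanishes on all fibres, so it is $c(\varphi)$ for a unique $\varphi\in B(X,Y)[n]$ by Theorem~\ref{seesawThm}. Decompose $\varphi$ into three symbols for which $G$ is \'etale, multiplicative and local-local, respectively. By the injectivity in Theorem~\ref{seesawThm}, the class $c(\varphi)$ dies on $X^{\pf}\times Y$ if and only if $\varphi$ dies in $B(X^{1/p^m},Y)$ for large $m$. Passing to $X^{1/p^m}$ does not change the groups of torsors under \'etale groups, and it eventually kills every torsor under a connected group. So the condition is that the \'etale component of $\varphi$ is zero. Symmetrically, $c(\varphi)$ dies on $X\times Y^{\pf}$ if and only if the multiplicative component is zero. Hence $\Ker\rho^2=B^{\loc}(X,Y)[n]$.

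In general, for open subsets $U\subset X$ and $V\subset Y$ let $\Phi(U,V)$ be the mapping fibre of
$$
R\Gamma(U\times V,\mu_n)\too R\Gamma(U^{\pf}\times V,\mu_n)\oplus R\Gamma(U\times V^{\pf},\mu_n).
$$
It satisfies Zariski descent in each variable. For $U$ and $V$ affine we have shown that its only cohomology group is $B^{\loc}(U,V)[n]$ in degree $2$, functorially in $U$ and $V$. The \v Cech spectral sequence of the two covers gives $\HM^i(\Phi(X,Y))=\HM^{i-2}(K^\bullet)$.
\end{proof}
\end{para}

Finally we return to the groups considered in \cite{Ma78} and \cite{GS13}. In \cite{GS13} the sufficiency below is proved for $Y$ a form of a torus, under the additional assumption that $\khar F$ does not divide $d$.

\begin{para}
{\bfseries Corollary.}
{\it Let $G\neq1$ be a connected semisimple group over a field $F$, and let $d$ be the degree of its simply connected cover $G_{\mathrm{sc}}\to G$. Then $\Brtor{n}(Y)\to\Brtor{n}(G\times_FY)$ is bijective for all smooth $F$-varieties $Y$ if and only if $n$ is invertible in $F$ and prime to $d$.}

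\begin{proof}
The units of $G_s$ are constant, and $\Pic G_s$ is the character group of the kernel of the cover, so it has order $d$; see \cite[\S6]{Sa81}. If a prime $\ell$ divides $n$ and $d$, then $G_s$ has a non-constant $\mu_\ell$-torsor. If $p=\khar F$ divides $n$, then $G_s$ has a non-constant $\alpha_p$-torsor, given by the $p$-th root of a regular function whose differential over $F_s$ is non-zero. In both cases condition (i) of Theorem~\ref{mainThm} fails.

Otherwise (i) and (iii) follow from the Kummer sequence and (\ref{HSEq}). By Gille \cite{Gi09} we have $\Brtor{n}(G_{\mathrm{sc},s})=0$. Restriction along a field extension of degree $d$ is injective on $n$-torsion, so (ii) holds as well.
\end{proof}
\end{para}

\end{document}
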